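# A short proof, and a correction, of the classification of five-dimensional geometries with reducible isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng classified the five-dimensional maximal model geometries whose isotropy representation is nontrivial and reducible. We give a much shorter proof, which reads the Lie brackets directly from the isotropy representation. The original statement needs three corrections. One listed space has no lattice, one arithmetic condition is misstated, and one geometry is missing. We prove the corrected theorem in full, including the existence of lattices and maximality.

## 1. Introduction

A *geometry* is a simply connected homogeneous space $M=G/K$, where $G$ is a connected Lie group acting faithfully and the stabilizer $K$ of a point $p$ is compact. It is a *model geometry* if some lattice of $G$ acts freely on $M$. It is *maximal* if no larger group makes $M$ a geometry. Equivalently, $G=\operatorname{Isom}_0(M,g)$ for every invariant metric $g$.

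Maximal model geometries were classified by Thurston [Th] in dimension 3, by Filipkiewicz [Fi] in dimension 4, and by Geng [G1, G2, G3] in dimension 5. Our subject is [G3, Theorem 1.1], the case where $K$ acts nontrivially and reducibly on $T_pM$.

To my knowledge, Geng's is the only previous proof. It starts from the classification of the closed connected subgroups of $SO(5)$, and constructs invariant fibrations with conformal structures on their bases. It then treats some fifty extension problems using Lie algebra cohomology, and proves maximality by separate arguments for the different families.

### The spaces

If a displayed group does not act faithfully, we divide by the kernel of the action. For $S=S^3$ or $\widetilde{SL}_2$, let $\gamma(t)\in S$ be a one-parameter subgroup covering the unit-speed rotation of $S^2$ or $\mathbb H^2$ about a point.

**Associated bundles.** For $a_1,a_2>0$ consider
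$$(S_1\times S_2\times\mathbb R)/\{(\gamma(s),\gamma(t),a_1s+a_2t)\}.\tag{1}$$
With $\alpha=a_1/a_2$, these are $\widetilde{SL}_2\times_\alpha S^3$ and $\widetilde{SL}_2\times_\alpha\widetilde{SL}_2$. If $S_1=S_2=S^3$, the subgroup meets $\mathbb R$ in $4\pi(a_1\mathbb Z+a_2\mathbb Z)$ and is closed exactly when $\alpha\in\mathbb Q$. For coprime integers $a_1,a_2$, that space is $L(a_1;1)\times_{S^1}L(a_2;1)$. With $\mathbb R$ acting on $\mathrm{Heis}_3$ by rotations and $Z$ spanning the centre of its Lie algebra, put
$$\mathrm{Heis}_3\times_{\mathbb R}S=((\mathrm{Heis}_3\rtimes\mathbb R)\times S)/\{(\exp sZ,t,\gamma(s))\}.\tag{2}$$

**Line bundles over $\mathbb F^4$.** Let $N_\epsilon=\mathbb R^2\times\mathbb R$ with product $(v,z)(v',z')=(v+v',z+z'+\epsilon\det(v,v'))$. Let $\widetilde{SL}_2$ act linearly on $\mathbb R^2$, with $\gamma$ turning anticlockwise. Put
$$F(\epsilon,c)=(N_\epsilon\rtimes\widetilde{SL}_2)/\{((0,ct),\gamma(t))\}.$$
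In Geng's notation, $F(0,0)=\mathbb F^4\times\mathbb E$, $F(0,1)=\mathbb R^2\rtimes\widetilde{SL}_2$, and $F(1,c)=\mathbb F^5_c$.

**Solvable groups.** For $a\ge0$, let $\Sigma_a=\mathbb R^4\rtimes\mathbb R$, with the action generated by $\operatorname{diag}(1,1,a-1,-a-1)$. The isotropy group is $SO(2)$ for $a>0$ and $SO(2)^2$ for $a=0$. This is Geng's $A_{5,7}^{1,-1-a,-1+a}$, and $\Sigma_1=\mathrm{Sol}^4_0\times\mathbb E$. Call $a$ *admissible* if, for some $t>0$ and $\theta\in\mathbb R$,
$$(x-e^{t+i\theta})(x-e^{t-i\theta})(x-e^{(a-1)t})(x-e^{-(a+1)t})\in\mathbb Z[x].\tag{3}$$

**Nilpotent groups.** The Lie algebras of $A_{5,1}$ and $A_{5,3}$ have basis $x_1,x_2,y_1,y_2,Z$ with $[Z,x_i]=y_i$, and with $[x_1,x_2]=0$ and $[x_1,x_2]=Z$ respectively. The isotropy circle rotates the $x$-plane and the $y$-plane together. The group $\mathrm{Heis}_5$ has isotropy $U(2)$.

### The result

**Theorem.** *The five-dimensional maximal model geometries with nontrivial reducible isotropy are exactly the following. Here $V$ is an irreducible subrepresentation of $T_pM$ of maximal dimension.*

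**(i)** *$\dim V=4$:* $S^4\times\mathbb E$, $\mathbb H^4\times\mathbb E$, $\mathbb CP^2\times\mathbb E$, $\mathbb C\mathbb H^2\times\mathbb E$, $\widetilde{U(2,1)/U(2)}$ *and* $\mathrm{Heis}_5$.

**(ii)** *$\dim V=3$: the products $X^3\times Y^2$ of constant-curvature geometries, not both Euclidean.*

**(iii)** *$\dim V=2$: the products*
$$\mathbb F^4\times\mathbb E,\qquad \mathrm{Sol}^4_0\times\mathbb E,\qquad \{S^2,\mathbb H^2\}\times\{S^2,\mathbb H^2\}\times\mathbb E,$$
$$\{\mathrm{Heis}_3,\widetilde{SL}_2,\mathrm{Sol}^3\}\times\{\mathbb E^2,S^2,\mathbb H^2\},$$
*and the following spaces:*

- (a) $T^1\mathbb H^3=PSL_2(\mathbb C)/PSO(2)$ *and* $T^1\mathbb E^{1,2}=(\mathbb R^3\rtimes SO(1,2)^\circ)/SO(2)$;
- (b) $\mathrm{Heis}_3\times_{\mathbb R}S^3$, $\mathrm{Heis}_3\times_{\mathbb R}\widetilde{SL}_2$, $\widetilde{SL}_2\times_\alpha S^3$ *for* $\alpha>0$, $\widetilde{SL}_2\times_\alpha\widetilde{SL}_2$ *for* $0<\alpha\le1$, *and* $L(a;1)\times_{S^1}L(b;1)$ *for coprime integers* $0<a\le b$;
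- (c) $\mathbb R^2\rtimes\widetilde{SL}_2$, $\mathbb F^5_0$, $\mathbb F^5_1$ *and* $\mathbb F^5_{-1}$;
- (d) $\Sigma_0$, *and* $\Sigma_a$ *for admissible* $a>0$ *with* $a\ne1,2$;
- (e) $A_{5,1}$ *and* $A_{5,3}$.

*Moreover, every five-dimensional product of lower-dimensional maximal model geometries is a model geometry. It is maximal if at most one factor is Euclidean, where the non-Euclidean factors are taken to be indecomposable.*

### What is new

The statement printed in [G3] is false in three places, and the theorem above corrects it. Section 6 shows that each change is necessary. Every other assertion of [G3, Theorem 1.1] is retained and proved.

1. The geometry $\mathbb F^5_{-1}$ is added.
2. The space $A_{5,9}^{-1,-1}$ is removed. Bock [Bo, Theorem 7.2.3] had shown that the underlying group has no lattice. We show that its extension by the isotropy circle has none either.
3. The angle $\theta$ is restored in (3). It appears in Geng's proof but not in his statement.

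The main simplification is to use maximality at the start. It lets us assume that a $K$-fixed element $Z\in\mathfrak g$ has real eigenvalues. In the main case there are then only three possible Jordan forms for $\operatorname{ad}Z$, and each leads quickly to all the brackets. For the converse we use the lattice to prove maximality, through Furstenberg's recurrence argument [Fu]. No fibration theorem, conformal geometry or cohomology computation is needed.

Several ideas are borrowed. Removing rotational parts is in the spirit of the modifications of Gordon and Wilson [GW]. The description of a bundle by its base and curvature, the equivariance of brackets, and the Galois obstructions to lattices all occur in [Th, Fi, G3]. No result of [G1, G2, G3] is assumed.

### Results used

Besides elementary Lie theory, we use the following.

- **Symmetric spaces** [He]. An effective orthogonal symmetric Lie algebra is a direct sum of ones of compact, noncompact and Euclidean type. The simply connected symmetric 4-manifolds are $S^4$, $\mathbb H^4$, $\mathbb CP^2$, $\mathbb C\mathbb H^2$, $S^3\times\mathbb E$, $\mathbb H^3\times\mathbb E$, and the products of two constant-curvature surfaces.
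- **Milnor** [Mi, §4]. A unimodular three-dimensional Lie algebra has a basis with $[e_2,e_3]=\mu_1e_1$ and cyclically, where $\mu_i\in\{0,\pm1\}$.
- **Malcev** [Ra, Ch. II]. A simply connected nilpotent group has a lattice exactly when its Lie algebra $\mathfrak n$ has rational structure constants in some basis. The logarithms of a lattice generate an additive lattice in $\mathfrak n$, which meets $[\mathfrak n,\mathfrak n]$ in a lattice.
- **Mostow** [Mo, Lemma 3.9]; see also [G4, Theorem 1.3(i)]. If no compact factor of a Levi subgroup of a connected Lie group acts trivially on the radical, then every lattice meets the nilradical in a lattice.
- **Borel** [B]. Connected linear semisimple groups have torsion-free cocompact lattices.

We also use the lower-dimensional lists [Th, Fi], O'Neill's curvature formulas and one theorem of [GW]. The last two are stated where they are needed.

## 2. Three lemmas

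The group $K$ is connected and acts faithfully on $T_pM=\mathfrak g/\mathfrak k$. A geometry is determined by its pair $(\mathfrak g,\mathfrak k)$, and a direct sum of pairs gives a product. For a model geometry, $\mathfrak g$ is unimodular.

**Lemma 1.** *Let $M$ be maximal.*

(a) *Let $\mathfrak g_0$ be a subalgebra with $\mathfrak g_0+\mathfrak k=\mathfrak g$, and let $\delta$ be a derivation of $\mathfrak g_0$ preserving $\mathfrak g_0\cap\mathfrak k$. If the map that $\delta$ induces on $T_pM$ is skew for some $K$-invariant inner product, then that map is induced by an element of $\mathfrak k$.*

(b) *If $Z\in\mathfrak g$ is fixed by $K$, there is an element $\xi$ in the centre of $\mathfrak k$ such that $\operatorname{ad}(Z-\xi)$ has real eigenvalues.*

*Proof.* (a) Give $M$ the corresponding invariant metric. The simply connected group with Lie algebra $\mathfrak g_0$ acts by isometries with an open orbit. So it acts transitively, and its stabilizer is connected. Its automorphisms $e^{t\delta}$ induce diffeomorphisms of $M$ that fix $p$, normalize this transitive action, and are isometric at $p$. They are therefore isometries, and lie in $K$ by maximality.

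(b) Let $\delta$ act by $i\operatorname{Im}\mu$ on the generalized $\mu$-eigenspace of $\operatorname{ad}Z$ in $\mathfrak g_{\mathbb C}$. This is a real derivation that kills $\mathfrak k$ and commutes with $K$. The group generated by $K$ and $e^{\mathbb R\delta}$ has compact closure, so it preserves an inner product on $T_pM$. Take $\xi$ from (a). It is central in $\mathfrak k$ because the isotropy representation is faithful. ∎

**Lemma 2.** *Let $M$ be a model geometry with $K=SO(d)$, where $d\in\{2,3\}$, and*
$$\mathfrak g=\mathfrak n\rtimes(\mathbb RH\oplus\mathfrak k),\qquad \mathfrak n=W\oplus\mathfrak u,\qquad \dim\mathfrak n=4.$$
*Suppose that $W=\mathbb R^d$, that $K$ fixes $H$ and $\mathfrak u$, that $\operatorname{ad}H=1$ on $W$, and that $\mathfrak u$ is central in $\mathfrak n$ and contains $[W,W]$. Then $\mathfrak n$ is abelian, and for some $t>0$ and $k\in K$ the map $e^{t\operatorname{ad}H}k|_{\mathfrak n}$ is conjugate to an element of $SL_4(\mathbb Z)$.*

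*Proof.* We have $G=N\rtimes(\mathbb R\times K)$, with nilradical $N$. A lattice $\Gamma$ contains an element $(n,t,k)$ with $t>0$, since otherwise $\mathbb R$ would carry a finite invariant measure. By the theorems of Mostow and Malcev, this element preserves lattices in $\mathfrak n$ and in $[\mathfrak n,\mathfrak n]=[W,W]$. It acts on the latter space by $e^{2t}>1$, so that space is zero. It therefore acts on $\mathfrak n$ by $e^{t\operatorname{ad}H}k$. ∎

**Lemma 3.** *Let $\phi\in SL_4(\mathbb Z)$, and let $r>0$ with $r\ne1$.*

(a) *The number $r$ is not the only repeated root of the characteristic polynomial of $\phi$, nor of its minimal polynomial.*

(b) *The eigenvalues of $\phi$ are not $re^{i\theta},re^{-i\theta},r,r^{-3}$.*

*Proof.* All eigenvalues are algebraic units. In (a), $r$ would be Galois invariant, hence equal to $\pm1$.

In (b), the unit $r$ has a Galois conjugate $\sigma(r)$ on the other side of the unit circle, so $\sigma(r)=r^{-3}$. Since $\sigma$ permutes the roots with multiplicity, $|\sigma(re^{\pm i\theta})|=r$. Apply $\sigma$ to $re^{i\theta}\cdot re^{-i\theta}=r^2$ and take absolute values. This gives $r^2=r^{-6}$, a contradiction. ∎

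## 3. The list is complete

Let $M$ be a maximal model geometry with nontrivial reducible isotropy. Either $\dim V=3$, or the sum $W$ of the nontrivial summands of $T_pM$ has dimension 2 or 4. When $K$ is a circle, $J$ denotes a generator of period $2\pi$.

### 3.1. The case $\dim V=3$

The group $K\subset SO(3)\times SO(2)$ projects onto $SO(3)$, so its commutator subgroup is $SO(3)$. As an $\mathfrak{so}_3$-module, $\mathfrak g=\mathfrak i\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\mathfrak{so}_3$ and $\mathfrak i=\mathfrak{so}_3\oplus V$. Since $\Lambda^2V\cong V$, the subspace $\mathfrak i$ is an ideal.

Choose a module isomorphism $x\mapsto x'$ from $\mathfrak{so}_3$ to $V$. Then $[x',y']=\kappa[x,y]+q[x,y]'$ for constants $\kappa,q$. Replacing $x'$ by $x'-\frac q2x$, we may assume $q=0$. Thus $(\mathfrak i,\mathfrak{so}_3)$ is the pair of a three-dimensional space form.

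By Schur's lemma, each $\xi\in\mathfrak c$ acts by $x'\mapsto\lambda(\xi)x'+\mu(\xi)x$. Applying $\xi$ to $[x',y']=\kappa[x,y]$ gives $\mu=0$ and $\kappa\lambda=0$.

If $\lambda=0$, then $M$ is the product of a space form and a homogeneous surface. Maximality gives (ii).

If $\lambda\neq0$, then $\kappa=0$, and $\lambda$ is a nonzero $K$-invariant covector on the plane $\mathfrak c/(\mathfrak c\cap\mathfrak k)$. Hence $K=SO(3)$. Choose $H\in\mathfrak c$ with $\lambda(H)=1$. By unimodularity it acts on the line $\mathfrak u=\ker\lambda$ by $-3$. Lemma 2 now contradicts Lemma 3(b).

### 3.2. The case $\dim W=2$

Here $K=SO(2)$ and $\mathfrak g=\mathfrak c\oplus W$, where $\mathfrak c$ is the centralizer of $J$. The algebra $\mathfrak c$ acts on $W=\mathbb C$ through a character $\chi$ with $\chi(J)=i$. So $\mathfrak c$ is the direct sum of the ideals $\mathbb RJ$ and $\mathfrak f=\ker\operatorname{Im}\chi$.

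Put $\lambda=\chi|_{\mathfrak f}$. The space $[W,W]$ is spanned by a single element $u\in\mathfrak c$. The Jacobi identity and unimodularity give
$$[\xi,u]=2\lambda(\xi)u,\qquad \operatorname{tr}\operatorname{ad}_{\mathfrak f}\xi=-2\lambda(\xi)\qquad(\xi\in\mathfrak f).\tag{4}$$

**Suppose $\lambda=0$.** Then $\mathfrak f$ is unimodular, and the $\mathfrak f$-component $z$ of $u$ is central. Write $\mathfrak f$ in Milnor's form, choosing $e_3$ with $z\in\mathbb Re_3$ if $\mathfrak f$ is abelian.

If two of the constants agree, say $\mu_1=\mu_2$, then the infinitesimal rotation about $e_3$ is a derivation of $\mathfrak f$ that kills $z$. Extended by zero on $\mathbb RJ\oplus W$, it contradicts Lemma 1(a). So the constants are $0,1,-1$. Thus $\mathfrak f=\mathfrak{sol}^3$, which has no centre, and $z=0$. We obtain $\mathrm{Sol}^3\times Y^2$ with $Y^2$ of constant curvature.

**Suppose $\lambda\ne0$.** By (4), the two-dimensional ideal $\mathfrak u=\ker\lambda$ is unimodular, hence abelian. Also by (4), $u\in[\mathfrak c,\mathfrak c]\subset\mathfrak u$. Choose $H\in\mathfrak f$ with $\lambda(H)=1$. Lemma 2 gives $u=0$ and an integral map $\phi=e^{t\operatorname{ad}H}k$.

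By Lemma 1(b) and (4), the eigenvalues of $H$ on $\mathfrak u$ are $-1\pm a$ with $a\ge0$ real. A nontrivial Jordan block would make $e^{-t}$ the only repeated root of the minimal polynomial of $\phi$, contrary to Lemma 3(a). So $H$ is diagonalizable on $\mathfrak u$.

If $a=0$, a rotation of $\mathfrak u$ contradicts Lemma 1(a). Lemma 3(b) excludes $a=2$. Thus $M=\Sigma_a$ for an admissible $a>0$ with $a\neq2$.

### 3.3. The case $\dim W=4$

Choose a $K$-invariant decomposition
$$\mathfrak g=\mathfrak h\oplus W,\qquad\mathfrak h=\mathfrak k\oplus\mathbb RZ,$$
with $Z$ fixed by $K$.

If $K\subset SO(W)$ is not a circle, it contains $-1$. Indeed, either it has rank two, or it is $SU(2)$ acting on $\mathbb C^2$. The element $-1$ acts on $\mathfrak g$ with eigenspaces $\mathfrak h$ and $W$, so
$$[\mathfrak h,W]\subset W,\qquad[W,W]\subset\mathfrak h.\tag{5}$$

If $K$ is a circle, write $W=W_m\oplus W_n$ with coprime weights $0<m\le n$. The weights of $\Lambda^2W$ are $0$, $\pm(n-m)$ and $\pm(n+m)$. So (5) again holds, unless $(m,n)=(1,2)$ and $[W_2,W_1]\ne0$. This exception is Case A below.

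When (5) holds, use Lemma 1(b) to arrange that $D=\operatorname{ad}Z|_W$ has real eigenvalues. The map $D$ is traceless and commutes with $K$, and every $K$-submodule of $W$ has even dimension. After rescaling $Z$, there are only three possibilities:

- $D$ has eigenvalues $\pm1$, each on a plane (Case B);
- $\ker D=\operatorname{im}D$ is a plane (Case C);
- $D=0$ (Case D).

#### Case A: weights $(1,2)$ and $[W_2,W_1]\neq0$

The even weights form a subalgebra $\mathfrak l=\mathfrak h\oplus W_2$, which acts on $W_1$. The image of $W_2$ is the weight-two part of $\mathfrak{gl}(W_1)$. This consists of the traceless symmetric matrices, which generate $\mathfrak{sl}(W_1)$.

Since $\dim\mathfrak l=4$, Levi's theorem gives $\mathfrak l=\mathfrak{sl}(W_1)\oplus\mathbb R$. Choose $Z$ to span its centre. Then $Z$ acts on $W_1$ by a real scalar, which is zero by unimodularity. Finally, $[W_1,W_1]\subset\mathfrak l$ is centralized by $\mathfrak{sl}(W_1)$, so it lies in $\mathbb RZ$.

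Thus $M=F(\epsilon,c)$ for some real $\epsilon,c$. Rescaling $Z$ and $W_1$ replaces $(\epsilon,c)$ by $(r^2s\epsilon,sc)$, for arbitrary nonzero $r,s$. This leaves
$$(\epsilon,c)=(0,0),\ (0,1),\ (1,0),\ (1,1),\ (1,-1).$$
These are $\mathbb F^4\times\mathbb E$ and the spaces in (iii)(c).

#### Case B: $D=\pm1$ on planes $W_\pm$

The algebra $\mathfrak h$ is abelian. It acts faithfully on $W_+\oplus W_-\cong\mathbb C\oplus\mathbb C$ through characters $\chi_\pm$. Since $\pm2$ are not eigenvalues of $\operatorname{ad}Z$, we have $[W_\pm,W_\pm]=0$.

For $x,x'\in W_+$ and $y\in W_-$, the Jacobi identity reads
$$\chi_+([x,y])\,x'=\chi_+([x',y])\,x.$$
So $\chi_+([x,y])$ is complex linear in $x$. Likewise $\chi_-([x,y])$ is complex linear in $y$. Their real parts are $\pm b(x,y)$, where $b(x,y)$ is the $Z$-coefficient of $[x,y]$. Hence $b$ determines the bracket.

If $b=0$, then $W$ is abelian, and maximality gives $M=\Sigma_0$.

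Otherwise $b$ is an $\mathfrak h$-invariant pairing of irreducible modules, so $W_-\cong W_+^*$. Then $\chi_+$ is injective. It identifies $\mathfrak h$ with $\mathbb C$ and $\mathfrak k$ with $i\mathbb R$. Choose the coordinate on $W_-$ so that $b(x,y)=\operatorname{Re}(xy)$. The brackets become
$$[h,x]=hx,\qquad[h,y]=-hy,\qquad[x,y]=xy.$$
So $\mathfrak g=\mathfrak{sl}_2\mathbb C$ and $M=T^1\mathbb H^3$.

#### Case C: $\ker D=\operatorname{im}D$

Write $W=U\oplus DU$ with $U$ a $K$-invariant plane. Then $K$ acts faithfully on $U$, so it is a circle, and $J^2=-1$ on $W$.

Since $Z$ centralizes $\mathfrak h$, we have $[Dw,w']+[w,Dw']=0$. Hence $[DU,DU]=0$, and $[u,Du']$ is symmetric in $u,u'\in U$. By $K$-invariance,
$$[u,Du']=\langle u,u'\rangle h\quad\text{for some }h\in\mathfrak h.$$
Take a unit vector $e\in U$. The Jacobi identity for $(e,De,DJe)$ gives $[h,DJe]=0$, so $h=\beta Z$. The Jacobi identity for $(e,Je,De)$ then gives
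$$[e,Je]=\beta J+\eta Z\quad\text{for some }\eta\in\mathbb R.$$

If $\beta=0$, we obtain $A_{5,1}$ when $\eta=0$ and $A_{5,3}$ when $\eta\ne0$.

If $\beta\ne0$, replace $U$ by $(1+sJD)U$. This changes $\eta$ to $\eta-2s\beta$, so we may assume $\eta=0$. Then $\mathbb RJ\oplus U$ is $\mathfrak{so}(1,2)$ or $\mathfrak{so}(3)$, and it acts irreducibly on the three-dimensional abelian ideal $DU\oplus\mathbb RZ$.

The first possibility gives $T^1\mathbb E^{1,2}$. The second gives $\operatorname{Isom}_0\mathbb E^3$ acting on $T^1\mathbb E^3=\mathbb E^3\times S^2$, which is not maximal.

#### Case D: $Z$ is central

By (5), $\mathfrak g/\mathbb RZ=\mathfrak k\oplus W$ is an effective orthogonal symmetric Lie algebra. Let $B$ be its simply connected symmetric space. For $x,y\in W$,
$$[x,y]=[x,y]_B+\omega(x,y)Z,$$
where $\omega$ is an invariant, hence parallel, 2-form on $B$.

Every isometry of $B$ that fixes the base point and preserves $\omega$ acts by automorphisms on $\mathfrak g_0=[W,W]_B\oplus W\oplus\mathbb RZ$. By Lemma 1(a), $K$ is the identity component of the group of these isometries. So $(B,\omega)$ determines $M$, and we write $M=P(B,\omega)$. Rescaling $Z$ rescales $\omega$.

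Geometrically, $C=\exp\mathbb RZ$ is the identity component of the centre of $G$. The map $M\to M/C=B$ is a principal bundle, and $W$ defines a connection whose curvature is $\omega$, up to sign convention.

Since $K$ fixes no nonzero vector of $W$, the base is not $S^3\times\mathbb E$ or $\mathbb H^3\times\mathbb E$.

**Irreducible base.** If $\omega=0$, we get $B\times\mathbb E$. A nonzero parallel 2-form exists only on $\mathbb CP^2$ and $\mathbb C\mathbb H^2$, where it is a multiple of the Kähler form. It gives $U(3)/U(2)$ and $\widetilde{U(2,1)/U(2)}$ respectively.

**Base a product of surfaces.** Write $B=B_1\times B_2$ and
$$\omega=a_1\mathrm{vol}_1+a_2\mathrm{vol}_2,\qquad a_i\ge0.$$
This is possible by holonomy invariance if a factor is curved, and by the normal form of a skew matrix if $B$ is flat. The signs are fixed by choosing orientations. Normalize each curved factor to have curvature $\kappa_i=\pm1$.

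- If $a_1=a_2=0$, we get $B_1\times B_2\times\mathbb E$.
- If $a_1>0=a_2$, we get $X\times B_2$, where $X$ is $\mathrm{Heis}_3$, $\widetilde{SL}_2$ or $U(2)/U(1)$ according as $B_1$ is $\mathbb E^2$, $\mathbb H^2$ or $S^2$.
- If $a_1,a_2>0$ and $B$ is flat, then $W\oplus\mathbb RZ$ is the Heisenberg algebra and $K$ is a compact subgroup of $Sp_4(\mathbb R)$. Maximality gives $\mathrm{Heis}_5$ with isotropy $U(2)$.
- If $a_1,a_2>0$ and exactly one factor is flat, rescale that factor and $Z$ to make $a_1=a_2=1$. This gives (2).
- If $a_1,a_2>0$ and neither factor is flat, we get (1). Only the ratio $a_1/a_2$ matters, and equal factors may be exchanged.

To check the last two identifications, note that a curved factor in (1) has isotropy generator $J_i=\gamma'(0)+a_iZ$. For a unit tangent vector $e$ to that factor, $[e,J_ie]=\kappa_i(J_i-a_iZ)$. The same formula holds for the curved factor of (2), with $a_i=1$. For $S^2\times S^2$, closedness of the stabilizer forces $a_1/a_2\in\mathbb Q$. We have obtained exactly the ranges in (iii)(b).

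Finally, discard the following cases:
$$\begin{gathered}\omega=0\text{ and }B\text{ has a flat factor};\\ B=S^2\times B_2\text{ and }a_1>0=a_2;\\ B=\mathbb CP^2\text{ and }\omega\ne0.\end{gathered}\tag{6}$$
They are not maximal. The first is subsumed by $\mathbb E^3\times Y^2$ or $\mathbb E^5$, the second by $S^3\times B_2$, and the third by $S^5$.

Everything that remains is in the theorem. This proves that the list is complete.

## 4. The listed spaces are model geometries

A product of lattices acting freely on the factors acts freely on the product. This handles all products. Malcev's theorem handles $\mathrm{Heis}_5$, $A_{5,1}$ and $A_{5,3}$.

A torsion-free cocompact lattice of $PSL_2(\mathbb C)$ acts freely on $T^1\mathbb H^3$. A torsion-free cocompact lattice of $SU(2,1)$ acts freely and cocompactly on $U(2,1)/U(2)$. Its preimage in the covering group $G$ does the same on the universal cover.

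For the other spaces we use a standard observation. Let $N\triangleleft G$ be closed and act freely on $M$. Suppose that $\Gamma\cap N$ is a cocompact lattice in $N$, and that the image of $\Gamma$ in $G/N$ is a lattice acting freely on $M/N$. Then $\Gamma$ is discrete, acts freely on $M$, and has finite covolume by Fubini's theorem.

Fix a free subgroup $\Lambda$ of finite index in $PSL_2(\mathbb Z)$. It acts freely on $\mathbb H^2$, and it lifts through any surjective homomorphism.

**The spaces $F(\epsilon,c)$ and $T^1\mathbb E^{1,2}$.** Take $N=N_\epsilon$ in the first case, and $N=\mathbb R^3=\mathfrak{sl}_2\mathbb R$ with the adjoint action in the second. Then $M/N=\mathbb H^2$. A lift of $\Lambda$ to $\widetilde{SL}_2$ preserves the group $N(\mathbb Z)$ of integer points. Let $\Gamma$ be the image of $N(\mathbb Z)\rtimes\Lambda$ in $G$.

**The spaces $\Sigma_a$.** The value $a=0$ is admissible, with polynomial $(x^2-3x+1)^2$. For any admissible $a$, let $k_\theta\in K$ rotate the first coordinate plane through $\theta$. The element $(t,k_\theta)$ acts semisimply on $N=\mathbb R^4$ with characteristic polynomial (3), whose constant term is 1. So it is conjugate to the block sum of the companion matrices of the irreducible factors of (3), and it preserves a lattice $L$. Take $\Gamma=L\rtimes\langle(t,k_\theta)\rangle$.

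**The associated bundles.** Take $N=C$, so that
$$G/C=\operatorname{Isom}_0B_1\times\operatorname{Isom}_0B_2.$$
The preimages of the two factors are connected and have commuting Lie algebras, so they commute. Fix a lattice $C_0\subset C$. Let $\Lambda_i$ be trivial, $\Lambda$, or $s\mathbb Z^2$, according as $B_i$ is $S^2$, $\mathbb H^2$, or $\mathbb E^2$.

Each $\Lambda_i$ lifts homomorphically to $G/C_0$. Only the flat case needs checking. There the lifted generators have commutator $\exp(s^2a_iZ)$, and we choose $s>0$ so that this lies in $C_0$. Let $\Gamma\subset G$ be the preimage of the lifted group $\Lambda_1\times\Lambda_2$. This construction works for rational and irrational $\alpha$ alike.

## 5. The listed spaces are maximal

Let $M=G/K$ be listed in (i)–(iii), and let $\Gamma\subset G$ be a lattice acting freely. Suppose that $M$ is not maximal. Choose a geometry $M'=G'/K'$ on the same manifold with $G'\supsetneq G$ of largest dimension.

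Then $M'$ is maximal. It is also a model geometry, because $\Gamma$ acts freely and properly with finite-volume quotient and so is a lattice in $G'$. Moreover $\dim K'>\dim K\ge1$.

Suppose first that $K'$ is irreducible. It is semisimple, since a central circle would have a nonzero proper fixed subspace in $\mathbb R^5$. Its rank is at most two, so it is $SO(5)$, or $SO(3)$ in its five-dimensional representation. The irreducible summands of $\Lambda^2\mathbb R^5$ have dimension $10$ in the first case, and dimensions $3$ and $7$ in the second. Hence an invariant complement $\mathfrak m$ of $\mathfrak k'$ satisfies $[\mathfrak m,\mathfrak m]\subset\mathfrak k'$, and the pair is symmetric.

Together with Section 3, this leaves four possibilities for $M'$:

1. a symmetric pair with irreducible isotropy $SO(3)$ or $SO(5)$;
2. a product $X^3\times Y^2$ from (ii);
3. a bundle $P(B',\omega')$;
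4. the space $\Sigma_0$.

### Step 1: $M'$ is not $\Sigma_0$

Otherwise $\mathfrak g$ is solvable and has codimension one in $\mathfrak g'$. Both algebras are unimodular, so $\mathfrak g$ acts trivially on $\mathfrak g'/\mathfrak g$.

By transitivity, $\mathfrak g$ contains an element of $Z+\mathfrak k'$, with $Z$ as in Case B. The nonzero real parts of its eigenvalues on $\mathfrak g$ are therefore $1,1,-1,-1$. The listed geometries with solvable six-dimensional $\mathfrak g$ are $A_{5,1}$, $A_{5,3}$, $\mathrm{Sol}^3\times\mathbb E^2$ and $\Sigma_a$ with $a>0$. None has such an element.

### Step 2: $M$ is a product $X^3\times Y^2$ from (ii) or a bundle $P(B,\omega)$

In possibilities 1–3 we can write
$$\mathfrak g'=\mathfrak s\oplus\mathfrak a,\qquad\mathfrak a=\mathfrak n\rtimes\mathfrak q.$$
Here $\mathfrak s$ is a sum of noncompact simple ideals, $\mathfrak n$ is nilpotent with $\dim[\mathfrak n,\mathfrak n]\le1$, and $\mathfrak q$ is the Lie algebra of a compact group acting on $\mathfrak n$. For a symmetric pair this is the standard decomposition. For a bundle it follows because central extensions of semisimple algebras split; $\mathfrak n$ is spanned by the centre and the flat factor of the base.

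We claim that $\mathfrak s$ normalizes $\mathfrak g$. Since $\Gamma$ normalizes $\mathfrak g$, the formula $g\Gamma\mapsto\operatorname{Ad}(g)\mathfrak g$ defines an equivariant map from $G'/\Gamma$ to a Grassmannian. Let $\xi\in\mathfrak s$ be ad-nilpotent. By Poincaré recurrence, $\operatorname{Ad}(g)\mathfrak g$ is recurrent under $e^{t\operatorname{ad}\xi}$ for almost every $g$.

Every orbit of this flow converges to a fixed point, because its Plücker coordinates are polynomials in $t$. So recurrent points are fixed. By continuity $\operatorname{Ad}(g)\mathfrak g$ is fixed for all $g$, including $g=1$. The ad-nilpotent elements span $\mathfrak s$, which proves the claim.

Thus $\mathfrak g$ is an $\mathfrak s$-submodule of $\mathfrak g'$. Consequently it is the direct sum of an ideal of $\mathfrak s$ and a subalgebra of $\mathfrak a$. This has three consequences.

- Every element of $\mathfrak g$ acts on $\mathfrak a$, and hence on the radical of $\mathfrak g$, with purely imaginary eigenvalues. This excludes $F(\epsilon,c)$, $T^1\mathbb E^{1,2}$, $\mathrm{Sol}^3\times Y^2$ and all the $\Sigma_a$.
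- If $M=T^1\mathbb H^3$, then $\mathfrak g=\mathfrak{sl}_2\mathbb C$ is an ideal of $\mathfrak g'$. Such an ideal occurs only for $M'=\mathbb H^3\times Y^2$, where it is not transitive.
- If $M$ is $A_{5,1}$ or $A_{5,3}$, then $\mathfrak g$ is solvable. So it lies in $\mathfrak a$ and has abelian image in $\mathfrak q$. Hence $W=[\mathfrak k,W]\subset\mathfrak n$. The map $\operatorname{ad}Z$ is nilpotent on $W$ and semisimple on $\mathfrak n/[\mathfrak n,\mathfrak n]$, so $[Z,W]\subset[\mathfrak n,\mathfrak n]$. This is impossible, since $\dim[Z,W]=2$.

### Step 3: the remaining spaces

Give $M$ a $G'$-invariant metric.

If $M=X^3\times Y^2$, then $K'\supsetneq SO(3)\times SO(2)$, so $K'=SO(5)$ and the metric has constant curvature. But every $G$-invariant metric is a non-flat product, a contradiction.

Now let $M=P(B,\omega)$. The group $K$ has rank two. It is either irreducible on $W$, or equal to $SO(2)^2$ acting on the tangent planes $T_1,T_2$ of the two factors of $B$. Thus $M\to B$ is a Riemannian submersion, after rescaling the base or its two factors. Its fibres are the orbits of the Killing field $Z$, which has constant length. Normalize that length to 1.

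*Suppose that $K'$ fixes $Z_p$.* Then $G'=GK'$ preserves the field $Z$. So $K'$ acts faithfully on $B$, preserving the metric, the base point and $\omega$. If $K$ is irreducible on $W$, the definition of $P(B,\omega)$ gives $K'=K$. Otherwise the splitting $T_1\oplus T_2$ is determined by the curvature of $B$, or by $\ker\omega$ when $B$ is flat. Again $K'=K$, a contradiction.

*Suppose that $K'$ does not fix $Z_p$.* Then $K'$ fixes no nonzero vector and has rank two. So $M$ is isometric to a space form $X^5$, or to a product $X^3\times Y^2$ of space forms.

In the product case $T_pY$ is a $K$-invariant plane, say $T_2$. Its distribution is integrable, so $a_2=0$. The orthogonal leaves $X^3$ fibre over $B_1$.

In both cases, therefore, a space form $X$ of curvature $\kappa$ fibres with geodesic fibres over a base $B_X$, equal to $B$ or $B_1$. For orthonormal horizontal vectors $x,y$, O'Neill's formulas [ON] give
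$$\kappa=\sec_X(x,Z)=\tfrac14|\omega(x,\cdot)|^2,\qquad\sec_{B_X}(x,y)=\kappa+\tfrac34\,\omega(x,y)^2.$$
If $\omega=0$, then $B_X$ is flat. If $\omega\ne0$, then $B_X$ has positive curvature and a nonzero parallel 2-form, so it is $S^2$ or $\mathbb CP^2$. These are exactly the cases discarded in (6). This contradiction proves that every listed space is maximal.

### Products with trivial isotropy

By the lists in [Th, Fi], the only products with at most one Euclidean factor that do not appear in (i)–(iii) are
$$\mathrm{Nil}^4\times\mathbb E,\qquad\mathrm{Sol}^4_1\times\mathbb E,\qquad\mathrm{Sol}^4_{m,n}\times\mathbb E\quad(m\ne n).$$
These are simply connected unimodular solvable groups whose adjoint eigenvalues are real. Such a group is normal in the isometry group of every left-invariant metric [GW, Theorem 4.3]. It therefore suffices to show that a compact connected group of automorphisms is trivial.

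In the first case, automorphisms preserve the complete flag
$$[\mathfrak g,[\mathfrak g,\mathfrak g]]\subset[\mathfrak g,\mathfrak g]\subset[\mathfrak g,\mathfrak g]+\mathfrak z(\mathfrak g)\subset\mathfrak z_{\mathfrak g}([\mathfrak g,\mathfrak g]),$$
so such a group is trivial.

In the other two cases, the nilradical $\mathfrak n$ has codimension one, and $\mathfrak g/\mathfrak n$ acts on $\mathfrak n/[\mathfrak n,\mathfrak n]$ with distinct real eigenvalues. A compact connected group of automorphisms acts trivially on $\mathfrak g/\mathfrak n$, hence on each eigenline, and hence on $\mathfrak g$.

This completes the proof of the theorem. ∎

## 6. The three corrections are necessary

**1. The geometries $\mathbb F^5_1$ and $\mathbb F^5_{-1}$ are inequivalent.** For $F(1,c)$, the pair $(\mathfrak g,\mathfrak k)$ determines $J$ up to sign. It also determines the weight spaces $W_1$ and $W_2$, the centre $\mathbb RZ$, and the subalgebra $\mathfrak{sl}_2=W_2+[W_2,W_2]$.

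Take $J=2\gamma'(0)+2cZ\in\mathfrak{sl}_2\oplus\mathbb RZ$. Its central component is $2cZ$, while
$$[v,[J,v]]=2|v|^2Z\qquad(0\ne v\in W_1).$$
Both vectors change sign with $J$. They point in the same direction when $c>0$ and in opposite directions when $c<0$. So the sign of $c$ is an invariant of the geometry.

In [G3] the sign is removed by conjugating with a reflection of $\mathbb R^2$. That reflection reverses $\gamma$, but it also reverses the centre of $\mathrm{Heis}_3$, and so leaves $c$ unchanged.

Neither $\mathbb F^5_1$ nor $\mathbb F^5_{-1}$ is a product, since the line $\mathfrak k$ generates $\mathfrak g$ as an ideal. Whichever generator of the centre is fixed, the list in [G3] contains only one of them.

**2. The space $A_{5,9}^{-1,-1}$ is not a model geometry.** After reversing the sign of the generator, it is the Jordan-block case of §3.2. Lemmas 2 and 3(a) exclude that case without using maximality. The construction in [G3] gives an integral characteristic polynomial, but the minimal polynomial is not rational.

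**3. The angle in (3) cannot be omitted.** The condition printed in [G3, Theorem 1.1] is (3) with $\theta=0$. For $a>0$ with $a\ne2$, this makes $e^t$ the only repeated root. By Lemma 3(a), no such $a$ satisfies the printed condition.

Admissible values do exist. The convex polynomial $x^4-3x+1$ has exactly two real roots, $r_1\in(0,\frac12)$ and $r_2\in(1,2)$. Its other roots are $e^{t\pm i\theta}$ with $e^{2t}=(r_1r_2)^{-1}>1$. The equation $r_2=e^{(a-1)t}$ defines an admissible $a>1$, and $a\ne2$ by Lemma 3(b).

The resulting $\Sigma_a$ is not a product. In the notation of §3.2, a direct factor not containing $\mathfrak k$ would centralize $\mathfrak k\oplus W$. It would therefore lie in the abelian algebra $\mathfrak u$ and be central in $\mathfrak g$. But $\mathfrak g$ has no centre when $a\ne1$.
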